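# The stabiliser amalgams of star-transitive and st(edge)-transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giudici, Li, Seress and Thomas gave necessary conditions on the stabilisers in a vertex-intransitive graph that is both star-transitive and st(edge)-transitive, with no structure in two of their four cases. We drop the st(edge)-transitivity hypothesis and determine all the stabiliser amalgams up to isomorphism, for every pair of distinct valencies at least three. We also determine which of them are st(edge)-transitive.

## 1. Introduction

Let $\Gamma$ be a connected locally finite graph of minimal valency at least 3, and let $G\le\operatorname{Aut}\Gamma$ have finite vertex stabilisers. Write $G_x^{[i]}$ for the pointwise stabiliser of the ball of radius $i$ about $x$, and $K_x=G_x^{[1]}$. The *local action* at $x$ is the group $G_x/K_x$ acting on $\Gamma(x)$. Fix an edge $\{v,w\}$ and put
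$$r=|\Gamma(v)|,\qquad \ell=|\Gamma(w)|,\qquad B=G_v\cap G_w .$$
The *amalgam* is $(G_v,G_w;B)$. An isomorphism of amalgams is a pair of isomorphisms of the vertex groups that restrict to the same isomorphism of the edge groups.

If $\Gamma$ is not regular, Lazarovich's two conditions read as follows [GLST, §5].

* $\Gamma$ is **$G$-star-transitive** if and only if every local action is the full symmetric group. Then $G$ is edge-transitive and $r\ne\ell$.
* $\Gamma$ is **$G$-st(edge)-transitive** if and only if, in addition, $B$ induces $S_{r-1}\times S_{\ell-1}$ on $\Gamma(v)\cup\Gamma(w)$.

Regular star-transitive graphs are vertex-transitive, and their vertex stabilisers are determined in [GLST].

### Previous results

For non-regular graphs with both properties, [GLST, Theorem 1.2] shows that, up to exchanging $v$ and $w$, one of the following holds.

1. $\{r,\ell\}=\{3,5\}$, and $K_v\cap K_w$ lies in neither $G_v^{[2]}$ nor $G_w^{[2]}$.
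2. $K_v\cap K_w=1$, $G_v=S_r\times S_{\ell-1}$ and $G_w=S_\ell\times S_{r-1}$.
3. $G_w^{[2]}=1$, $A_{r-1}^{\ell-1}\le K_v\cap K_w$, and the stabilisers lie between stated bounds.
4. $r\le5$.

No structure is obtained in cases 1 and 4, and no example is given that lies only in case 4.

Other work covers parts of the problem. Goldschmidt [Go] treated valencies $(3,3)$, and Fan [F] prime valencies. Potočnik [P] treated valencies $\{3,4\}$ when $K_v\cap K_w=1$, and Song [So] 2-transitive local actions when $K_v=K_w=1$. Delgado and Stellmacher [DS] classified weak $BN$-pairs. Van Bon, Stellmacher and Parker [vBS1, vBS2, vBP] studied locally $s$-arc-transitive graphs with $s\ge4$. Star-transitivity guarantees only $s\ge2$, and st(edge)-transitivity only $s\geq 3$.

### New results

Call a permutation group *large* if it is $S_n$ with $n\ge3$ or $A_n$ with $n\ge4$, in its natural action. Call a vertex $x$ *split* if $G_x$ has a nontrivial normal subgroup meeting $K_x$ trivially.

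**Theorem A.** *Suppose all local actions are large; $r=\ell$ is allowed. Up to exchanging $v$ and $w$, one of the following holds.*

* *(a) The vertex $v$ is split. Then $G_w^{[2]}=1$, $G_w\le S_{r-1}\wr S_\ell$, and the amalgam is given by Proposition 5.1.*
* *(b) $(r,\ell)=(4,3)$, and $G_v\cong C_3^k\times \mathrm{ASL}_2(3)$ or $C_3^k\times \mathrm{AGL}_2(3)$ with $k\in\{0,1\}$.*
* *(c) $r,\ell\le5$, and the amalgam is a weak $BN$-pair of rank 2.*

For the exact classification we need six groups of signed permutations $(\varepsilon,\sigma)\in C_2\wr S_\ell$:
$$\Delta_1=C_2\wr S_\ell,\qquad \Delta_2=\{\textstyle\prod\varepsilon_i=1\},\qquad \Delta_3=\{\prod\varepsilon_i=\operatorname{sgn}\sigma\},$$
$$\Delta_4=\{\pm1\}\times S_\ell,\qquad \Delta_5=\{\operatorname{sgn}(\sigma)\,\sigma:\sigma\in S_\ell\},$$
and, for $\ell=4$ only, $\Delta_6=\mathrm{GL}_2(3)$ acting on the nonzero vectors of $\mathbb F_3^2$.

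In (ii)–(v) below, $v$ is split and $G_v$ is obtained from $G_w$ by formula (5.1).

**Theorem B.** *Let $r\neq\ell$. Up to isomorphism and exchanging $v$ and $w$, the amalgams of $G$-star-transitive graphs are exactly the following. The list has no repetitions.*

* *(i) $\mathcal K$ and $\mathcal K^+$, the amalgams on $K_{r,\ell}$ of $S_r\times S_\ell$ and of its subgroup of pairs of equal sign.*
* *(ii) $\mathcal H_i(r,\ell)$, where $G_w=A_{r-1}^\ell.\Delta_i$ is the preimage of $\Delta_i$ in $S_{r-1}\wr S_\ell$. Here $1\le i\le5$, or $i=6$ and $\ell=4$. If $r=3$, then $i\ne4,5$.*
* *(iii) For $r=4$: $\mathcal Z$ and $\mathcal Z^+$, with $G_w=N\rtimes\Delta_4$ and $N\rtimes\Delta_5$, where $N$ is the sum-zero subspace of $\mathbb F_3^\ell$.*
* *(iv) For $r=4$: three further amalgams. Two have $\ell=3$, with $G_w$ dihedral of order 18 or $|G_w|=54$. The third has $\ell=6$ and $G_w=3\cdot S_6$.*
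* *(v) For $(r,\ell)=(5,4)$: the ten amalgams of Lemma 5.5.*
* *(vi) For $(r,\ell)=(4,3)$: the six amalgams $\mathcal P(k,e)$ of §4.2.*
* *(vii) For $(r,\ell)=(5,3)$: the 2-local amalgams of $\mathrm{PSU}_4(2).2$ and $\operatorname{Aut}(J_2)$.*

*The st(edge)-transitive ones are exactly $\mathcal K$, the $\mathcal H_i$ with $i\ne5$, $\mathcal Z$, and those in (vi) and (vii). Every amalgam listed occurs in finite graphs of arbitrarily large girth.*

The numbers of amalgams are therefore as follows.

| valencies | $\{3,4\}$ | $\{3,5\}$ | $\{3,n\}$, $n\ge6$ | $\{4,5\}$ | $\{4,6\}$ | $\{4,n\}$, $n\ge7$ | both $\ge5$ |
|---|---|---|---|---|---|---|---|
| star-transitive | 21 | 12 | 10 | 25 | 16 | 15 | 12 |
| st(edge)-transitive | 16 | 10 | 8 | 11 | 11 | 11 | 9 |

This resolves cases 1 and 4 of [GLST]. The amalgams $\mathcal Z$ and $\mathcal P(k,e)$ lie in case 4 only. We also obtain a sharp bound of Goldschmidt–Sims type.

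**Corollary C.** *Suppose the local actions are large, and either $r>\ell$ or $r=\ell\ge6$. Then $|B|\le((r-1)!)^{\ell}(\ell-1)!$, and this bound is attained.*

What is new is the complete, exact classification under these hypotheses. Many individual amalgams are known. In particular, van Bon has constructed amalgams of "pushing up type" (see [vBP]), which is the type of (vi), and I claim no priority for their existence. Section 3 is a Thompson–Wielandt argument (compare [vB]). Section 4.1 uses the critical pair method of Goldschmidt and Stellmacher [Go, St]. Standard facts on $F^*$ and coprime action are in [KS].

## 2. Preliminaries

From now on all local actions are large. The amalgam is *faithful*: no nontrivial subgroup of $B$ is normal in both $G_v$ and $G_w$.

Conversely, for any faithful amalgam of finite groups, $G_v*_BG_w$ acts faithfully on its Bass–Serre tree with that amalgam. This group is virtually free, hence residually finite. So for each $m$ it has a normal subgroup of finite index whose nontrivial elements move every vertex by more than $m$. The quotient graphs are finite, have arbitrarily large girth, and have the same amalgam. This proves the last sentence of Theorem B.

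We may therefore assume that **$\Gamma$ is a tree and $G=G_v*_BG_w$**. We use three facts repeatedly.

**(F1)** If $X\le B$ and $N_{G_x}(X)$ is transitive on $\Gamma(x)$ for both $x=v$ and $x=w$, then $X=1$. Indeed, $N_G(X)$ is then edge-transitive.

**(F2)** A large group of degree $n$ is 2-transitive. It has a unique minimal normal subgroup, which is $C_3$, $C_2^2$ or $A_n$ according as $n=3$, $n=4$ or $n\ge5$. Thus a normal subgroup of $G_x$ either lies in $K_x$ or is transitive on $\Gamma(x)$.

**(F3)** A point stabiliser in a large group of degree $n$ has a nontrivial nilpotent normal subgroup only if $n\le5$. This subgroup is then unique. It is elementary abelian of order $q=n-1$, and its normal closure is $\mathrm{PSL}_2(q)$.

## 3. A dichotomy

**Proposition 3.1.** *If neither $v$ nor $w$ is split, there is a prime $p$ such that $Q_x:=O_p(K_x)$ satisfies $C_{G_x}(Q_x)\le Q_x$ for all vertices $x$.*

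*Proof.* Put $Y_x=C_{G_x}(F^*(K_x))\trianglelefteq G_x$.

*Step 1: $Y_x\le K_x$ for $x=v,w$.* Suppose $Y_v\not\le K_v$. Since $G_w^{[2]}\trianglelefteq K_v$, the transitive group $Y_v$ centralises $F^*(G_w^{[2]})$. By (F1), $G_w^{[2]}=1$.

Choose $T_v\trianglelefteq G_v$ minimal subject to $T_v\le Y_v$ and $T_v\not\le K_v$. The group $M_v=T_v\cap K_v$ lies in $C_{K_v}(F^*(K_v))\le F^*(K_v)$, so it is central in $T_v$. It is nontrivial because $v$ is not split. By (F2) and minimality, $T_v$ is a 3-group if $r=3$, a 2-group if $r=4$, and quasisimple if $r\ge5$. For $r=5$ this means $T_v\cong\mathrm{SL}_2(5)$.

Let $p$ divide $|M_v|$, and suppose $O_p(K_w)\ne1$. Since $G_w^{[2]}=1$, this group acts nontrivially on $\Gamma(v)$. By (F3) it is elementary abelian, $r\le5$, and $p$ divides $r-1$. This forces $r=5$ and $p=2$. But then $[O_2(K_w),T_v\cap B]$ is an elementary abelian subgroup of $\mathrm{SL}_2(5)$ inducing $C_2^2$ on $\Gamma(v)$, which is impossible.

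So $O_p(K_w)=1$ for every $p$ dividing $|M_v|$. Hence $M_v\cap K_w=1$ and $[M_v,K_w]=1$. It follows that $Y_w\not\le K_w$, and (F3) gives $|M_v|=\ell-1\le4$.

The same argument now applies at $w$. It gives $M_w\trianglelefteq G_w$ with $|M_w|=r-1\le4$ and $M_w\cap K_v=[M_w,K_v]=1$. Thus $r=3$ if and only if $\ell=4$, and $\ell=3$ if and only if $r=4$. Also $r=5$ would give $\ell=3$ and hence $r=4$; similarly $\ell\ne5$.

So we may assume $(r,\ell)=(3,4)$. Then $|T_v|=9$, and the involution in $M_w$ centralises $M_v$ and inverts $T_v/M_v$. Therefore $[T_v,M_w]$ has order 3, meets $K_v$ trivially, and is normal in $T_vB=G_v$. So $v$ is split, a contradiction.

*Step 2.* A component of $B$ either lies in $K_x$ or centralises it. By Step 1 it lies in $K_x$ in both cases. Thus $E(K_v)=E(B)=E(K_w)$, and this group is trivial by (F1).

Step 1 also gives $K_v\neq1$, so $O_p(B)\ne1$ for some prime $p$. If $O_p(B)\le K_v\cap K_w$, then $O_p(K_v)=O_p(B)=O_p(K_w)$, contrary to (F1). So we may assume $O_p(B)\not\le K_v$.

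Let $u\ne p$ be a prime. By (F3), $O_u(B)=O_u(K_v)$. The centraliser of this group in $G_v$ is normal and contains $O_p(B)$, so it is transitive. By (F1), $O_u(K_w)=1$. Hence $F^*(K_w)=Q_w$.

Now $O_u(B)\le Y_w\le K_w$, so $O_u(B)=1$ and $F^*(K_v)=Q_v$. Finally, $C_{G_x}(Q_x)=Y_x=C_{K_x}(F^*(K_x))\le Q_x$. ∎

## 4. Amalgams of characteristic $p$

In this section assume the conclusion of Proposition 3.1. No vertex $x$ is split, since a normal subgroup of $G_x$ meeting $K_x$ trivially centralises $Q_x$. By (F1), $Q_v\ne Q_w$.

**Lemma 4.1.** *Suppose $Q_w\not\le Q_v$, and put $L_v=Q_v\langle Q_y:y\in\Gamma(v)\rangle$. Then:*

* *$q=r-1\le4$ is a power of $p$, and $Q_v=O_p(G_v)$;*
* *$G_v=L_vB$, and $L_v/Q_v\cong\mathrm{SL}_2(q)$ or $\mathrm{PSL}_2(q)$;*
* *$Q_vQ_w$ is a Sylow $p$-subgroup of $L_v$, with normaliser $L_v\cap B$.*

*In particular, $L_v=\langle Q_v,Q_y,Q_{y'}\rangle$ for distinct $y,y'\in\Gamma(v)$.*

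*Proof.* For $y\in\Gamma(v)$ we have $[K_v,Q_y]\le K_v\cap Q_y\le Q_v$. Hence $Q_w\not\le K_v$. By (F3), $q\le 4$ is a power of $p$ and $L_v$ induces $\mathrm{PSL}_2(q)$ on $\Gamma(v)$.

The group $(L_v\cap K_v)/Q_v$ is central in $L_v/Q_v$, and it is a $p'$-group because $O_p(K_v/Q_v)=1$. Since $L_v$ is generated by $p$-elements, this central subgroup lies in the derived subgroup. It is therefore a quotient of the Schur multiplier of $\mathrm{PSL}_2(q)$, which has order $1,2,2$ for $q=2,3,4$. The assertions follow. ∎

If neither of $Q_v,Q_w$ contains the other, Lemma 4.1 applies at both vertices. Its conclusions, together with $C_{G_x}(Q_x)\le Q_x$, make the amalgam a weak $BN$-pair of rank 2 in the sense of [DS]. This is case (c) of Theorem A.

### 4.1 The case $Q_v<Q_w$

**Proposition 4.2.** *If $Q_v<Q_w$, then case (b) of Theorem A holds.*

*Proof.* For $x\in v^G$ put $Z_x=\Omega_1Z(Q_x)$. The group $Z_v$ contains $\Omega_1Z(Q_w)$, a nontrivial normal subgroup of $G_w$. By (F1), $C_{G_v}(Z_v)\le K_v$. Consequently
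$$|Z_x:C_{Z_x}(g)|\ge q\qquad(x\in v^G,\ y\in\Gamma(x),\ g\in Q_y\setminus Q_x).\tag{4.1}$$
This is immediate if $q=p$. If $q=4$, then $L_x/Q_x\cong A_5$ is faithful on $Z_x$. An element of order 5 in it is a product of two conjugates of $gQ_x$, and its fixed subgroup has index at least 16. This gives (4.1).

*Step 1: critical paths.* The intersection of all $Q_x$ with $x\in v^G$ is trivial. So there is a least distance $n\geq 2$ between vertices $x,x'\in v^G$ with $Z_x\not\le Q_{x'}$. It is even. Call a path $(x_0,\dots,x_n)$ *critical* if $x_0\in v^G$ and $Z_{x_0}\not\le Q_{x_n}$.

On a critical path, minimality gives $Z_{x_0}\le Q_{x_{n-2}}\le Q_{x_{n-1}}$, and similarly $Z_{x_n}\le Q_{x_1}$. By (4.1), $[Z_{x_0},Z_{x_n}]\ne1$, so the reversed path is also critical. The subgroup $Z_{x_0}\cap Q_{x_n}$ centralises $Z_{x_n}$, so by (4.1) it has index at least $q$ in $Z_{x_0}$. Hence
$$Q_{x_{n-1}}=Z_{x_0}Q_{x_n},\qquad Q_{x_1}=Z_{x_n}Q_{x_0},\tag{4.2}$$
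$$[Z_{x_0},Q_{x_1}]=[Z_{x_0},Z_{x_n}]=[Z_{x_n},Q_{x_{n-1}}].\tag{4.3}$$

*Step 2: every path of length $n$ starting in $v^G$ is critical.* Extend a critical path backwards by any $x_{-1},x_{-2}$, and suppose $(x_{-2},\dots,x_{n-2})$ is not critical. Then $Z_{x_{-2}}\le Q_{x_{n-1}}$, so $[Z_{x_{-2}},Z_{x_n}]\le Z_{x_0}$ by (4.3). Thus $Z_{x_{-2}}Z_{x_0}$ is normalised by $\langle Q_{x_{-1}},Z_{x_n}\rangle$, which equals $L_{x_0}$ by (4.2).

Conjugating by $G_{x_{-1}}\cap G_{x_0}$ shows that $L_{x_0}$ normalises $\langle Z_x:x\in\Gamma(x_{-1})\rangle$. This contradicts (F1). So every backward shift of a critical path by two steps is critical. Shifting $n/2$ times, reversing, and using transitivity of $G_{x_0}$ on $\Gamma(x_0)$ proves the claim.

*Step 3: $n=2$.* In (4.3), vary $x_n$ alone. There are $\ell-1\ge2$ choices. By 2-transitivity, for $y\in w^G$ the nontrivial group $R_y=[Z_x,Q_y]$ is independent of $x\in\Gamma(y)$. So $R_y\trianglelefteq G_y$.

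If $n\ge4$, we can also vary $x_{n-1}$ while fixing $x_0$ and $x_1$. Then $R_y$ is the same for two, and hence for all, $y\in\Gamma(x_{n-2})$. This contradicts (F1).

*Step 4: $q=3$.* For distinct $x,x'\in\Gamma(w)$, (4.2) gives $Q_x=Z_x(Q_x\cap Q_{x'})$. Hence $\Phi(Q_x)=\Phi(Q_x\cap Q_{x'})=\Phi(Q_{x'})$, and this group is trivial by (F1). Using (4.1), we obtain
$$Q_x=Z_x,\qquad Q_w=Q_xQ_{x'},\qquad Z:=Z(Q_w)=Q_x\cap Q_{x'},\qquad |Q_x:Z|=q .$$

Suppose $p=2$. Take a third neighbour $x''$ of $w$ and $g\in Q_{x''}\setminus Z$. Then $g=hh'$ with $h\in Q_x\setminus Z$ and $h'\in Q_{x'}\setminus Z$. Since $g^2=1$, the element $h'$ centralises $\langle Z,h\rangle$, contrary to (4.1).

So $q=3$ and $r=4$. The group $Q_w$ has class 2 and exponent 3, and $R_w=Q_w'$ has order 3.

*Step 5: $\ell=3$.* By (F1) and 2-transitivity, the four groups $R_y$ with $y\in\Gamma(v)$ are distinct. By Lemma 4.1, $V=[Q_v,L_v]$ is the product of any two of them. So $|V|=9$, and $L_v/Q_v$ acts on $V$ as $\mathrm{SL}_2(3)$.

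An involution $t\in L_v\cap K_v$ inverts $V$. Hence $Q_v=V\times C_v$, where $C_v=C_{Q_v}(t)=C_{Q_v}(L_v)$, and $Z=R_w\times C_v$.

On the plane $\bar Q=Q_w/Z$, the element $t$ inverts the line $\bar Q_v$ and centralises the quotient. Since $[t,B]\le Q_v$, the group $B$ preserves both eigenlines of $t$. But $B$ is transitive on the $\ell-1\ge2$ distinct lines $\bar Q_x$ with $x\in\Gamma(w)\setminus\{v\}$. These must be the two remaining lines. So $\Gamma(w)=\{v,x,x'\}$, and $t$ interchanges $x$ and $x'$.

*Step 6: the structure of $G_v$.* Define $C_x$ and $C_{x'}$ by conjugation. By (F1), $C_v\cap C_x\cap C_{x'}=1$. Since $t$ centralises $C_v$, we have $C_v\cap C_x=C_v\cap C_{x'}$, so this group is trivial. As $|Z:C_x|=3$, it follows that $|C_v|=3^k$ with $k\le1$.

The group $K_w$ fixes three lines of $\bar Q$, so it acts on $\bar Q$ by scalars and centralises $R_w$. It therefore centralises $Z/C_v$, $Z/C_x$ and $Z/C_{x'}$, and hence $Z$. By coprime action, $C_{K_w}(\bar Q)=Q_w$.

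So either $K_w=Q_w$, or $K_w=Q_w\langle s\rangle$ for an involution $s$ inverting $\bar Q$. In the first case $G_v=L_v$. In the second, $s$ has determinant $-1$ on $V$ and $G_v/Q_v\cong\mathrm{GL}(V)$.

In both cases $C_v$ is central in $G_v$ and has a complement in the Sylow 3-subgroup $Q_w$. By Gaschütz's theorem it is a direct factor of $G_v$. In $G_v/C_v$, the centraliser of $t$ is a complement to $V$. This gives (b). ∎

### 4.2 The six amalgams $\mathcal P(k,e)$

Let $k\in\{0,1\}$ and $e\in\mathbb F_3$. Let $C=\langle c\rangle$ have order $3^k$, let $V=\langle a,z\rangle\cong C_3^2$, and put $G_v=C\times(V\rtimes\mathrm{GL}(V))$. Define $b,s,t\in\mathrm{GL}(V)$ by
$$a^b=az,\qquad a^s=a^{-1},\qquad z^b=z^s=z,\qquad t=-1.$$
Put $Q=\langle a,b\rangle\times C$ and $B=Q\rtimes\langle s,t\rangle$. Define $G_w=\langle B,y\rangle$ by
$$a^y=bab,\quad b^y=b,\quad c^y=cz^k,\quad y^s=y,\quad y^t=y^{-1},\quad y^3=z^e.\tag{4.4}$$

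The group $\langle a,b\rangle$ is extraspecial of exponent 3. The first three relations define an automorphism of $Q$ of order 3 that fixes $z$, commutes with $s$, and is inverted by $t$. So the cyclic extension $Q\langle y\rangle$ exists and admits $\langle s,t\rangle$ as prescribed.

Thus $|G_w:B|=3$, and the local actions are $S_4$ and $S_3$, with $K_v=VC\langle t\rangle$ and $K_w=Q\langle s\rangle$. A subgroup of $B$ normal in both vertex groups lies in $VC\cap(VC)^y=\langle z,c\rangle$, hence in $C$, hence in $C\cap C^y=1$. So this is a faithful amalgam, which we call $\mathcal P(k,e)$.

**Proposition 4.3.** *If $Q_v<Q_w$ and both local actions are symmetric, the amalgam is isomorphic to exactly one $\mathcal P(k,e)$.*

*Proof.* By the proof of Proposition 4.2, we may identify $G_v$, $B$, $Q_w=Q$ and $K_w=C_B(z)$ with the groups above. The group $O_3(G_w)/Q$ has order 3, is centralised by $s$, and is inverted by $t$. By coprime action there is $y\in O_3(G_w)\setminus Q$ with $y^s=y$ and $y^t=y^{-1}$.

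The element $y$ permutes the three lines $\bar Q_x$ cyclically and fixes the fourth line $\langle\bar b\rangle$. Replacing $y$ by its inverse if necessary, we have $b^y\in bZ$ and $a^y\in babZ$. Each coset of $Z$ in $Q$ contains at most one element inverted by $s$. Hence $b^y=b$ and $a^y=bab$.

The element $y^3$ lies in $C_Q(s)=Z$ and is inverted by $t$, so $y^3\in\langle z\rangle$. If $k=1$, then $C^y\ne C$, and we can choose $c$ with $c^y=cz$. Thus (4.4) holds.

It remains to show that $e$ is an invariant. Choosing a Sylow 2-subgroup of $B$ determines $s\in K_w$ and $t\in K_v$. These determine $a$ and $b$ up to inversion: they are the nontrivial elements of $Q$ inverted by $s$, and respectively inverted and centralised by $t$. Given $a$ and $b$, the relations for $a^y,b^y,y^s,y^t$ determine $y$ up to a factor in $\langle z\rangle$, which does not change $y^3$. Inverting $a$ or $b$ inverts both $z=[a,b]$ and $y\langle z\rangle$. So $e$ is unchanged. ∎

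### 4.3 Weak $BN$-pairs with $r\ne\ell$

Here $r-1$ and $\ell-1$ are distinct powers of $p$, each at most 4. So we may take $(r,\ell)=(5,3)$. We use the following case of [DS, Theorem A].

> A weak $BN$-pair with rank one groups $\mathrm{SL}_2(4)$ and $\mathrm{SL}_2(2)$ either is isomorphic to the parabolic amalgam of $\mathrm{PSU}_4(2)$ or $\mathrm{PSU}_4(2).2$, or has vertex groups isomorphic to those of the 2-local amalgam of $J_2$ or $\operatorname{Aut}(J_2)$.

In all four cases $|B|\le768$. The local action at $v$ is $S_5$ exactly for $\mathrm{PSU}_4(2).2$ and $\operatorname{Aut}(J_2)$.

For $\operatorname{Aut}(J_2)$, the group $G_v=2^{1+4}.S_5$ has centre $\langle z\rangle$ of order 2. Moreover $|G_w|=2304$, and $Q=O_2(G_w)$ is isomorphic to the unitriangular group $UT_3(4)$; see [At] and [OV].

**Lemma 4.4.** *Up to isomorphism, only one weak $BN$-pair has the vertex groups of $\operatorname{Aut}(J_2)$.*

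*Proof.* The subgroup $B$ is determined up to conjugacy in each vertex group. In $G_v$ it is the preimage of an $S_4$. In $G_w$ it is the centraliser of $z$, one of the three conjugate involutions of $Z=Z(Q)$. So it suffices to show that each $\phi\in\operatorname{Aut}B$ extends to $G_v$. We may modify $\phi$ by inner automorphisms.

Identify $Q/Z$ with $\mathbb F_4^2$ and $Z$ with $\mathbb F_4$, so that squaring is $(\xi,\eta)\mapsto\xi\eta$. An automorphism of $Q$ preserves or interchanges the two axes. If it preserves them, it gives additive bijections with $\alpha(\xi)\beta(\eta)=\gamma(\xi\eta)$, and these are determined by $\gamma$ and $\beta(1)$. So $\operatorname{Aut}Q$ induces at most $2\cdot6\cdot3=36$ maps on $Q/Z$. The group $G_w/Q$ has order 36 and acts faithfully on $Q/Z$, so it induces all of them.

An element $d$ of order 3 in $K_w=C_{G_w}(Z)$ has $\gamma=1$. It therefore acts on the two axes by mutually inverse nontrivial scalars. Hence $Q=[Q,d]=O_2(O^2(B))$ is characteristic in $B$.

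Since $B/Q$ is self-normalising in $G_w/Q$, we may assume that $\phi$ centralises $Q/Z$, and hence also $Z$ and $B/Q$. By Sylow's theorem we may further assume $d^\phi=d$. As $\operatorname{Hom}_{\langle d\rangle}(Q/Z,Z)=0$, the map $\phi$ now centralises $Q$. So $g\mapsto g^{-1}g^\phi$ is a cocycle $B/Q\to Z$, and coboundaries give inner automorphisms.

Now $Z\cong\mathbb F_2[B/K_w]$ and $|K_w/Q|=6$. By Shapiro's lemma, $H^1(B/Q,Z)\cong\operatorname{Hom}(K_w/Q,\mathbb F_2)$ has order 2.

Let $\chi:G_v\to\mathbb F_2$ be the parity of the action on $\Gamma(v)$. It is nonzero on $K_w$, since $B=Q_vK_w$. So the nonzero class is represented by the automorphism $g\mapsto gz^{\chi(g)}$, which is defined on all of $G_v$. ∎

## 5. Split amalgams

Let $W=S_{r-1}\wr S_\ell$ act on $\ell$ blocks of size $r-1$, and let $S$ be the minimal normal subgroup of $S_r$. For $H\le W$, let $B$ be the stabiliser in $H$ of the first block, $\pi:B\to S_{r-1}$ its action on that block, and $K$ the kernel of $H$ on the set of blocks.

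Call $(H,A)$ *admissible* if:

* $H$ induces a large group on the blocks, and $S\pi(B)\le S_r$ is large;
* $A\trianglelefteq B$, and $\pi$ maps $A$ isomorphically onto $S\cap S_{r-1}$.

Thus $A=1$ if $r\le4$, and $A\cong A_{r-1}$ if $r\ge5$. Define
$$G_w=H,\qquad G_v=\{(\sigma,gA)\in S_r\times B/A:\ \sigma\in S\pi(g)\},\tag{5.1}$$
with $B$ embedded in $G_v$ by $g\mapsto(\pi(g),gA)$.

**Proposition 5.1.** *Formula (5.1) gives a bijection from admissible pairs, up to conjugacy in the stabiliser in $W$ of the first block, to isomorphism classes of faithful amalgams with large local actions in which $v$ is split. These amalgams have $G_w^{[2]}=1$.*

*Proof.* In (5.1), $B$ is a point stabiliser for the action of $G_v$ on $r$ points, and the normal subgroup $S\times1$ shows that $v$ is split. A subgroup of $B$ normal in both vertex groups lies in $\ker\pi$ and in all its $H$-conjugates, so it is trivial.

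Conversely, let $T$ be a minimal normal subgroup of $G_v$ with $T\cap K_v=1$. By (F2) it maps isomorphically onto $S$. It centralises $K_v\ge G_w^{[2]}$, so $G_w^{[2]}=1$ by (F1). The action on the vertices at distance 2 from $w$ therefore embeds $H=G_w$ in $W$.

Put $A=T\cap B$. Then $G_v/T\cong B/A$, and the embedding $G_v\to S_r\times G_v/T$ gives (5.1). Finally, $A$ is determined by the amalgam: it is trivial for $r\le4$, and $T$ is unique for $r\ge5$ because two choices would commute. ∎

Propositions 3.1, 4.2 and 5.1, with the remark after Lemma 4.1, **prove Theorem A**.

For the rest of this section, **$r\ne\ell$ and both local actions are symmetric**. Taking signs in each factor maps $H$ onto a subgroup $\Delta\le C_2\wr S_\ell$ that is transitive on the $2\ell$ points and maps onto $S_\ell$.

The only $S_\ell$-submodules of $\mathbb F_p^\ell$ are $0$, the constants, the sum-zero subspace and the whole space. Indeed, subtracting from a nonconstant vector its image under a suitable transposition gives a nonzero multiple of some $e_i-e_j$.

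**Lemma 5.2.** *$\Delta$ is conjugate to exactly one $\Delta_i$.*

*Proof.* Let $M=\Delta\cap C_2^\ell$. If $M=C_2^\ell$, we get $\Delta_1$. If $M$ is the sum-zero subgroup, then $\Delta/M$ is one of the two complements to $C_2$ in $C_2\times S_\ell$. This gives the distinct normal subgroups $\Delta_2$ and $\Delta_3$. If $M=1$, then $\Delta\cong S_\ell$ has point stabiliser $A_{\ell-1}$, giving $\Delta_5$.

Let $M=\{\pm1\}$. A point stabiliser splits the central extension $\Delta\to S_\ell$ over $S_{\ell-1}$. So transpositions lift to involutions, and for $\ell\ge5$ the lifts of disjoint transpositions commute. By the Coxeter presentation, either the extension splits, or $\ell=4$ and $\Delta\cong\mathrm{GL}_2(3)$.

The two complements to $M$ in $M\times S_{\ell-1}$ are interchanged by the automorphism $g\mapsto\operatorname{sgn}(g)g$ of $\Delta$, where the sign is taken in $S_\ell$. So in each case the permutation action is unique, giving $\Delta_4$ and $\Delta_6$. ∎

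For $r=3$ we have $H=\Delta$, so this case is complete. Here $\Delta_4$ and $\Delta_5$ give $\mathcal K$ and $\mathcal K^+$.

**Lemma 5.3.** *For $r=4$, the amalgams with $v$ split are those in Theorem B(i)–(iv), together with at most two others. These others have $\ell=5$ and $w$ split.*

*Proof.* Write $W=P\rtimes(C_2\wr S_\ell)$ with $P=\mathbb F_3^\ell$, and put $N=H\cap P$. We may assume $\Delta=\Delta_i$ with $i\le5$.

If $i\le4$, the normal subgroup $\pi(K)$ of $S_3$ contains an odd permutation. So $\pi(K)=S_3$ and $N\ne0$.

For $i\le3$, the diagonal subgroup of $\Delta_i$ acts on the coordinates of $P$ by distinct characters. So $P$ is irreducible, $N=P$, and we get $\mathcal H_i$.

For $i=4$, an involution of $K$ is $P$-conjugate to $-1$. After conjugating, the Frattini argument gives $H=N\rtimes\Delta_4$. The three choices of $N$ give $\mathcal K$, $\mathcal Z$ and $\mathcal H_4$.

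Let $i=5$. Then $P$ is the permutation module twisted by the sign module $\epsilon$ over $\mathbb F_3$. For fixed $N$, the $P$-classes of subgroups $H$ correspond to the elements of $H^1(S_\ell,P/N)$. The zero class gives $N\rtimes\Delta_5$. This is admissible exactly when $N\ne0$, and it gives $\mathcal K^+$, $\mathcal Z^+$ and $\mathcal H_5$. A group with nonzero class is not conjugate to one of these, and conjugation by $-1$ negates the class.

The group $H^j(S_n,\epsilon)$ is the $(-1)$-eigenspace of a transposition on $H^j(A_n,\mathbb F_3)$. From the abelianisations and Schur multipliers of $A_n$ and $S_n$, it has dimension 1 for $j=1$, $n\in\{3,4\}$ and for $j=2$, $n\in\{3,4,6,7\}$. It vanishes in all other cases with $j\in\{1,2\}$. Recall that $\ell\neq4$.

* If $N=0$, then $H^1(S_\ell,P)=H^1(S_{\ell-1},\epsilon)$. This is nonzero only for $\ell=5$.
* If $N$ is the sum-zero subspace, we get $H^1(S_\ell,\epsilon)$. This is nonzero only for $\ell=3$, and then $|H|=54$.
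* If $N$ is the space of constants, there is an exact sequence
$$H^1(S_\ell,\epsilon)\xrightarrow{\rm res}H^1(S_{\ell-1},\epsilon)\to H^1(S_\ell,P/N)\to H^2(S_\ell,\epsilon)\xrightarrow{\rm res}H^2(S_{\ell-1},\epsilon).$$
Restriction is injective for $\ell=7$, since the index is prime to 3. So the middle term is nonzero exactly for $\ell=3,5,6$. For $\ell=3$ and $\ell=6$, a nonzero class gives a nonsplit extension, namely $D_{18}$ and $3\cdot S_6$ respectively.

Each nonzero cohomology group here has order 3, so it contributes one further conjugacy class of subgroups. For $\ell=3,6$ these are the three in (iv); they are admissible because $N\neq0$. For $\ell=5$ we have $|K|\le3$, so $H$ has a normal subgroup $A_5$ and $w$ is split. ∎

**Lemma 5.4.** *Let $r\ge5$. If $A\le K$, the amalgam is $\mathcal K$, $\mathcal K^+$ or some $\mathcal H_i$; in the last case $A$ is the first factor of $A_{r-1}^\ell$. If $A\not\le K$, then $(r,\ell)=(5,4)$ and $|A\cap K|=4$.*

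*Proof.* If $A\not\le K$, a nontrivial quotient of $A_{r-1}$ is normal in $B/K\cong S_{\ell-1}$. Since $r\ne\ell$, this gives the second assertion.

Let $A\le K$, and let $\pi_j$ be the action of $K$ on the $j$th block. Then $\pi_j(A)$ is a quotient of $A_{r-1}$ that is normal in $\pi_j(K)\ge A_{r-1}$. So it is $1$ or $A_{r-1}$, and the same alternative holds for all $j\neq1$.

In the first case, $A$ is the first factor of $A_{r-1}^\ell$. Hence $A_{r-1}^\ell\le H$, and Lemma 5.2 gives $\mathcal H_i$. All these pairs are admissible.

In the second case, $\ker\pi_j=C_K(A)$ for every $j$. So $C_K(A)=1$ and $A=O^2(K)\trianglelefteq H$. The group $B$ induces $S_{r-1}$ on $A$, and this has index at most 2 in $\operatorname{Aut}A$. Since $B$ is maximal in $H$ and has index at least 3, we get $H=BC_H(A)$.

So $\pi$ extends to $H$, and $H$ is a subdirect subgroup of $S_{r-1}\times S_\ell$ containing $A_{r-1}\times1$. This gives $\mathcal K$ or $\mathcal K^+$. ∎

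**Lemma 5.5.** *For $(r,\ell)=(5,4)$ there are exactly ten classes of admissible pairs with $A\not\le K$. Two have $H$ of shape $2^2.S_4$, four of shape $2^3.S_4$, and two of shape $2^4.S_4$. The other two have shapes $2^2.(C_3\times A_4).2$ and $2^4.(C_3\times A_4).2$.*

*Proof.* Let $I=(C_2^2)^4\trianglelefteq W$, and use bars for images in $W/I=S_3\wr S_4$. Put $N=H\cap I=O_2(K)$, and let $a\in A$ have order 3.

*The quotient $\bar H$.* We have $[K,a]\le A\cap K\le N$. So the normal subgroup $C_{\bar H}(\bar K)$ induces at least $A_4$ on the blocks. It follows that $\bar\pi$ is injective on $\bar K$. Its image centralises $\bar\pi(\bar a)$, so $|\bar K|\in\{1,3\}$.

The preimage in $\bar H$ of the normal four-group of $S_4$ is $\bar K\times F$, with $F\cong C_2^2$. Therefore
$$\bar H=F\rtimes\bar B,\qquad \bar B=(\bar K\times\langle\bar a\rangle)\rtimes\langle\tau\rangle,$$
where $\tau$ is an involution. It inverts $\bar K$ and $\langle\bar a\rangle$, because both are normal in $\bar B$ and $\bar\pi$ is injective on each. Thus $|\bar K|$ determines $(\bar H,\bar B,\bar\pi,\bar A)$ up to isomorphism, and hence $(\bar H,\bar A)$ up to conjugacy.

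We may therefore use the following model. The points are the pairs $(\xi,\eta)\in\mathbb F_4^2$. The blocks are given by fixing $\xi$, with first block $\xi=0$. Let $\omega$ generate $\mathbb F_4^\times$. Modulo $I$,
$$F=\{(\xi,\eta)\mapsto(\xi+d,\eta)\},\qquad a:(\xi,\eta)\mapsto(\omega\xi,\omega\eta),\qquad \tau:(\xi,\eta)\mapsto(\xi^2,\eta^2).$$
If $\bar K\ne1$, it is generated by $(\xi,\eta)\mapsto(\xi,\omega\eta)$.

*The submodule $N$.* The group $I$ consists of the maps $(\xi,\eta)\mapsto(\xi,\eta+f(\xi))$. We identify it with the space of functions $f$, with $\mathbb F_4$-basis $1,\xi,\xi^2,\xi^3$. On this basis $a$ has eigenvalues $\omega,1,\omega^2,\omega$, and $\tau$ conjugates coefficients.

The nonzero submodule $N$ meets $C_I(F)=\mathbb F_4$ nontrivially, so it contains it. Since $|[N,a]|\le4$,
$$N=\mathbb F_4\oplus\Lambda\xi,\qquad \Lambda\in\{0,\mathbb F_2,\mathbb F_4\},$$
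where $\Lambda\ne\mathbb F_2$ if $\bar K\ne1$.

Conversely, each of these is a submodule. Any $H$ with such $N$ and $\bar H$ is admissible, and $A=[N,a]\langle a\rangle$ is determined by $\bar A$. The $I$-classes of such $H$ correspond to the elements of $H^1(\bar H,I/N)$.

*Counting.* If $\bar K\ne1$, it is a normal subgroup of order 3 with no nonzero fixed vector on $I/N$. So $H^1$ vanishes, and we get two classes.

Let $\bar K=1$, so that $\bar H\cong S_4$. Its centraliser in $S_3\wr S_4$ fixes each block and centralises $S_3$ there, so it is trivial. All automorphisms of $S_4$ are inner, so $\bar H$ is self-normalising. The number of classes for given $N$ is therefore $|H^1(S_4,I/N)|$.

The 2-dimensional irreducible $\mathbb F_2S_3$-module is projective, and $I$ is induced from it. So $H^1(S_4,I/N)\cong H^2(S_4,N)$. With trivial coefficients $\mathbb F_2$, the groups $H^2(D_8)$, $H^2(S_4)$, $H^3(S_4)$ and $H^3(S_3)$ have dimensions $3,2,3,1$ respectively [AM].

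* **$\Lambda=0$.** Here $N\oplus\mathbb F_2\cong\mathbb F_2[S_4/D_8]$, so $\dim H^2(S_4,N)=3-2=1$.
* **$\Lambda=\mathbb F_2$.** The four functions $\xi+d$ show that $N$ is the natural permutation module modulo the constants. Restriction from $S_4$ to its retract $S_3$ is onto in cohomology with trivial coefficients. The long exact sequence gives $H^2(S_4,N)\cong\ker(H^3(S_4)\to H^3(S_3))$, of dimension 2.
* **$\Lambda=\mathbb F_4$.** On $X=I/N$, every nontrivial element of $F$ has fixed space $X_0=\mathbb F_4\xi^2$. So $Z^1(F,X)=\operatorname{Hom}(F,X_0)$ and $B^1(F,X)\cong X/X_0$. Each of $F$, $X_0$ and $X/X_0$ is the projective irreducible $S_3$-module. Inflation–restriction gives $H^1(S_4,X)\cong H^1(F,X)^{S_3}\cong\operatorname{Hom}_{S_3}(F,X_0)$, of dimension 1.

The total is $2+(2+4+2)=10$. ∎

## 6. Proofs of Theorem B and Corollary C

*Completeness and existence.* If neither vertex is split, Proposition 3.1 and §4 give exactly (vi) and (vii). If one vertex is split, call it $v$. Then Proposition 5.1 and Lemmas 5.2–5.5 give exactly (i)–(v). The two possible extra amalgams of Lemma 5.3 are split at the vertex of valency 5, so Lemmas 5.4 and 5.5 already include them.

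*No repetitions.* The amalgams in (vi) and (vii) have no split vertex. For a fixed ordered pair $(r,\ell)$, those in (i)–(v) are distinct by Proposition 5.1. So a repetition would have to be listed for both orderings of the valencies, and hence be split at both vertices.

In that case $K_v\cap K_w$ is centralised by a transitive subgroup at each vertex, so it is trivial by (F1). Outside (i) and (v), the listed amalgams with $K_v\cap K_w=1$ are those with $G_w=\mathrm{GL}_2(3)$, $D_{18}$ or $3\cdot S_6$. In none of these is $w$ split. The amalgams in (i) are counted only once, and those in (v) differ from them and are listed for one ordering only.

*St(edge)-transitivity.* The group $B$ induces $S_{r-1}\times S_{\ell-1}$ if and only if $B=K_vK_w$. This holds if and only if $K_w$ induces an odd permutation on $\Gamma(v)$, since a normal subgroup of $S_{r-1}$ containing an odd permutation is the whole group.

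For split $v$, the condition says that $\Delta$ is not conjugate to $\Delta_5$. This excludes exactly $\mathcal K^+$, $\mathcal H_5$, $\mathcal Z^+$, (iv) and (v). In (vi) we have $B=\langle t\rangle K_w$, and in (vii) we have $B=Q_vK_w$, so these are st(edge)-transitive.

Realisation in finite graphs was shown in §2. This proves Theorem B. ∎

*Proof of Corollary C.* Apply Theorem A. If the vertex of valency $r$ is split, then $|B|\le((r-1)!)^\ell(\ell-1)!$, with equality for $H=W$. If the other vertex is split, then $|B|\le((\ell-1)!)^r(r-1)!$. This is no larger, because $(n!)^{1/n}$ increases with $n$. In case (b), $|B|\le324<6^3\cdot2$. In case (c), we have $(r,\ell)=(5,3)$ and $|B|\le768<24^3\cdot2$. ∎
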